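\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}

\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\ov}{\overline}

\title{The connectivity carcass of a vertex subset:\\ a short proof from the cuts through one edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a connected undirected multigraph and let $S\subseteq V$. The connectivity carcass of Dinitz and Vainshtein represents all minimum cuts that divide $S$. It consists of a cactus for the partitions of $S$ made by these cuts, together with a projection of every vertex to a path of the cactus. The first complete proof, covering both parities of the cut value, is due to Baswana and Pandey. We give a simpler proof, which has three parts.
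\begin{enumerate}
\item The partitions of $S$ made by the minimum cuts through a fixed edge are nested. This takes one application of submodularity.
\item Both the cactus and the projection are read off this chain. The cycles of the cactus come from runs of consecutive members, and the path of a vertex comes from an initial segment.
\item The linear-size data structure, its queries, and a construction with $O(|S|)$ max-flow computations follow.
\end{enumerate}
No earlier result on cacti or on the carcass is assumed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two classical structures describe whole families of minimum cuts. The minimum cuts between two given vertices are described by a directed acyclic graph \cite{PQ80}, and the global minimum cuts are described by a cactus \cite{DKL76}. Steiner mincuts include both families. Throughout, $G=(V,E)$ is a connected undirected multigraph with $n$ vertices and $m$ edges, and $S\subseteq V$ has at least two vertices. A set $A\subseteq V$ \emph{divides} $S$ if both $S\cap A$ and $S\setminus A$ are nonempty. Let $\lambda$ be the least number of edges leaving such a set. The sets attaining $\lambda$ are the \emph{$S$-mincuts}.

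In 1994, Dinitz and Vainshtein \cite{DV94,DV95} announced the \emph{connectivity carcass}, a compact structure for all $S$-mincuts. Their journal article \cite{DV00} proves the case of odd $\lambda$. Baswana and Pandey \cite{BP25} published the first proof for all $\lambda$, and simplified the theory considerably. Recent applications of the carcass \cite{BKP26,BPP26a,BPP26b} rely on their proof, and we know of no simpler one. This article gives a shorter route to the same theorems.

\subsection{Basic graphs}

A \emph{$t$-cactus} is obtained from a tree by replacing some nodes of degree $k\ge4$ with cycles of length $k$, and attaching the $k$ edges of each such node to distinct nodes of its cycle. Nodes and edges on no cycle are \emph{tree nodes} and \emph{tree edges}. A \emph{minimal cut} is a tree edge or a pair of edges of one cycle. Deleting it leaves two connected \emph{sides}. A minimal cut is \emph{canonical} unless it consists of two adjacent cycle edges.

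A path is \emph{proper} if it has at most one edge on each cycle. Such a path is determined by its ends. It has at most one edge in any minimal cut, so it shares an edge with a minimal cut exactly when the cut separates its ends.

For disjoint nonempty $U,W\subseteq V$, the \emph{strip} $\cD_{U,W}$ is obtained by contracting each class of vertices that no minimum $(U,W)$-cut separates, deleting loops, and directing the edges along a maximum flow from $U$ to $W$. Its \emph{source} contains $U$ and its \emph{sink} contains $W$. We need the following classical result only for the data structure.

\begin{fact}[Picard and Queyranne \cite{PQ80}]\label{fact:strip}
The strip is acyclic, and it can be computed from a maximum flow in $O(m+n)$ time. No edge enters its source or leaves its sink. The minimum $(U,W)$-cuts are exactly the unions of nodes that contain the source, omit the sink, and are entered by no edge.
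\end{fact}

Every edge of the strip lies in a minimum cut and is therefore saturated. By conservation of flow, every node other than the source and the sink has equal indegree and outdegree.

\subsection{Overview of the connectivity carcass}

The \emph{trace} of $A\subseteq V$ is $A\cap S$. For $X\subseteq S$ we write $\ov X=S\setminus X$. If $X$ is the trace of an $S$-mincut, then $X$ is a \emph{valid set} and $\{X,\ov X\}$ is a \emph{valid cut}. The carcass has three components.
\begin{itemize}
\item The \emph{flesh} is the quotient of $G$ by its \emph{units}, the classes of vertices that no $S$-mincut separates.
\item The \emph{skeleton} is a $t$-cactus $\cH$ with a map $\varphi$ from $S$ to its tree nodes. The trace of a side $\cA$ of a minimal cut is $\varphi^{-1}(\cA)$. Taking traces is a bijection from the canonical cuts to the valid cuts.
\item The \emph{projection} assigns to each unit a proper path of $\cH$.
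\end{itemize}
A valid set $X$ \emph{distinguishes} a unit $\omega$ if some $S$-mincut with trace $X$ contains $\omega$ and another does not. Equivalently, $\omega$ lies in neither the source nor the sink of $\cD_{X,\ov X}$. We use the same word for the valid cut $\{X,\ov X\}$ and for a minimal cut of $\cH$ inducing it. A unit is \emph{stretched} if some valid set distinguishes it, and \emph{terminal} otherwise.

The main theorem is the following. It contains Theorem~1 of \cite{BP25}, which is Theorem~4.4 of \cite{DV95}.

\begin{theorem}\label{thm:main}
A skeleton $\cH$ of size $O(|S|)$ exists, and every unit $\omega$ has a proper path $P(\omega)$ in $\cH$ with the following properties.
\begin{enumerate}
\item A canonical cut distinguishes $\omega$ if and only if it shares an edge with $P(\omega)$. A non-canonical minimal cut that shares an edge with $P(\omega)$ also distinguishes $\omega$.
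\item If $P(\omega)$ lies within a side of a canonical cut, and this side has trace $Z$, then every $S$-mincut with trace $Z$ contains $\omega$.
\item If $\omega$ is stretched, $P(\omega)$ begins and ends with a tree edge. If $\omega$ is terminal, $P(\omega)$ is a single tree node.
\end{enumerate}
\end{theorem}

\begin{note}
Two adjacent cycle edges induce the same valid cut as the tree edge at their common node. Such pairs are set aside in \cite[Note~1]{BP25} as well, and they must be. Take a $4$-cycle $w\,s_2\,s_3\,s_4$, join $s_1$ to $w$ by two parallel edges, and let $S=\{s_1,\dots,s_4\}$. Only the valid cut that isolates $s_1$ distinguishes $w$. A pair of adjacent cycle edges induces this cut, yet $P(\{w\})$ can use no cycle edge.
\end{note}

\subsection{Our contribution}

\noindent 1.~\textbf{One lemma for the skeleton and the projection.}
The proof in \cite{BP25} first shows that the valid cuts form a crossing family, using an inequality for three cuts. It then obtains the cycles of $\cH$ by an induction on crossing families. Terminal units are located by an orientation argument, and stretched units by an analysis of the cuts of a cycle followed by a farthest-pair argument. Edges of $G$ are projected last.

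We start with an edge $xy$. The traces of the $S$-mincuts that contain $x$ but not $y$ form a chain (Lemma~\ref{lem:chain}). A run of consecutive members of the chain lists the parts of a cycle in their cyclic order (Lemma~\ref{lem:circle}). The cuts that distinguish the unit of $x$ form an initial segment of the chain, and this segment is its path. The three-cut inequality and the theory of crossing families are not needed, and one argument locates both kinds of unit.

\medskip\noindent 2.~\textbf{The data structure.}
We also prove Theorem~2 of \cite{BP25}. The construction is deterministic and calls no external cactus algorithm.

\begin{theorem}\label{thm:ds}
Given the adjacency lists of $G$, the units, the skeleton and the projection can be stored in $O(n)$ additional space, and the following hold.
\begin{enumerate}
\item The $S$-mincuts are exactly the source--sink mincuts of the strips of the minimal cuts of $\cH$. Each of these strips can be reported in $O(m+n)$ time.
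\item For any two vertices, in particular the ends of an edge, an $S$-mincut separating them can be reported in $O(m+n)$ time if one exists.
\item For $u,v\in S$ separated by an $S$-mincut, the strip $\cD_{u,v}$ can be reported in $O(m+n)$ time.
\end{enumerate}
The structure is built with $O(|S|)$ max-flow computations and $O(|S|(m+n))$ further time.
\end{theorem}

\noindent\textbf{Earlier ideas used here.}
For $S=V$, the chain of mincuts through an edge goes back to Karzanov and Timofeev \cite{KT86}. Nagamochi, Nakao and Ibaraki \cite{NNI00} build the cactus of global mincuts from such chains. Circular partitions come from \cite{DKL76,NK94}, and other proofs of cactus representations are given in \cite{DN,FF09}. For general $S$, the chain property is implicit in the edge projection and the unidirectionality property of \cite[Section~8]{BP25}, which are derived there after the main theorem. Our contribution is to prove it first and to deduce the carcass from it.

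Lemma~\ref{lem:distinct} and its proof are from \cite{DV00}. We follow \cite{BP25} in implanting cycles into the tree of laminar cuts and in the way a strip is oriented, and our queries are adapted from theirs. The term ``canonical cut'' is taken from \cite{BPP26a}.

\subsection{Organization of the manuscript}

Section~\ref{sec:prelim} recalls the consequences of submodularity, and Section~\ref{sec:chain} proves the chain lemma. Sections~\ref{sec:skeleton} and~\ref{sec:projection} construct the skeleton and the projection, proving Theorem~\ref{thm:main}. Section~\ref{sec:ds} proves Theorem~\ref{thm:ds}. Section~\ref{sec:more} records two further properties of the carcass that come with the proof.

\section{Preliminaries}\label{sec:prelim}

From now on, \emph{mincut} means $S$-mincut. The complement of a mincut is a mincut, so the complement in $S$ of a valid set is valid. Two sets are \emph{nested} if one contains the other.

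\subsection{Submodularity condition}

Let $c(A,B)$ be the number of edges between disjoint sets $A$ and $B$, and let $c(A)=c(A,V\setminus A)$.

\begin{lemma}\label{lem:sub}
Let $A$ and $B$ be mincuts whose traces satisfy $X\cap Y\neq\emptyset$ and $X\cup Y\ne S$. Then $A\cap B$ and $A\cup B$ are mincuts, and no edge joins $A\setminus B$ to $B\setminus A$.
\end{lemma}
\begin{proof}
Counting edges gives
\[2\lambda=c(A)+c(B)=c(A\cap B)+c(A\cup B)+2c(A\setminus B,B\setminus A).\]
Both $A\cap B$ and $A\cup B$ divide $S$, so each has capacity at least $\lambda$.
\end{proof}

Two valid sets $X,Y$ \emph{cross} if $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $\ov X\cap\ov Y$ are all nonempty. In that case Lemma~\ref{lem:sub} applies to either side of one cut and either side of the other. A valid set or cut is \emph{laminar} if no valid set crosses it, and \emph{crossing} otherwise.

\subsection{Tight and loose mincuts}

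By Lemma~\ref{lem:sub}, the mincuts with a given trace $X$ have a smallest member $N(X)$ and a largest member $F(X)=V\setminus N(\ov X)$. Thus $X$ distinguishes $\omega$ exactly when $\omega\subseteq F(X)\setminus N(X)$. For valid sets $X$ and $Y$,
\begin{equation}\label{eq:mono}
X\subseteq Y\quad\Longrightarrow\quad N(X)\subseteq N(Y)\ \text{ and }\ F(X)\subseteq F(Y),
\end{equation}
because $N(X)\cap N(Y)$ is a mincut with trace $X$, and $F(X)\cup F(Y)$ is a mincut with trace $Y$.

\begin{lemma}[Distinctness \cite{DV00}]\label{lem:distinct}
If $X$ distinguishes $\omega$, then every other unit $\omega'$ is separated from $\omega$ by a mincut with trace $X$.
\end{lemma}
\begin{proof}
If $X$ does not distinguish $\omega'$, use $N(X)$ or $F(X)$. Otherwise take any mincut $C$ separating the two units. After complementing $C$ if necessary, its trace $Z$ satisfies $Z\cap X\ne\emptyset$ and $Z\cup X\ne S$. By Lemma~\ref{lem:sub}, $(C\cup N(X))\cap F(X)$ is a mincut with trace $X$. It agrees with $C$ on $F(X)\setminus N(X)$, which contains both units.
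\end{proof}

\section{The valid cuts through an edge}\label{sec:chain}

For an edge $xy$ of $G$, let $\cC(x,y)$ be the family of traces of the mincuts that contain $x$ but not $y$.

\begin{lemma}[Chain lemma]\label{lem:chain}
The family $\cC=\cC(x,y)$ has the following properties.
\begin{enumerate}
\item Any two members are nested.
\item A valid set that lies between two members is a member.
\item Suppose a valid set $Z$ crosses $X\in\cC$. After replacing $Z$ by $\ov Z$ if necessary, some mincut with trace $Z$ contains neither $x$ nor $y$, and both $X\setminus Z$ and $X\cup Z$ belong to $\cC$.
\item If $\cC$ is nonempty, its least and greatest members are laminar.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ and $B$ be mincuts containing $x$ but not $y$, with traces $X$ and $Y$. Let $C$ be a mincut with trace $Z$.

(1) If $X$ and $Y$ are not nested, Lemma~\ref{lem:sub} applies to $A$ and $V\setminus B$. It says that no edge joins $A\cap B$ to $V\setminus(A\cup B)$. But $xy$ is such an edge.

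(2) If $X\subseteq Z\subseteq Y$, then $(A\cup C)\cap B$ is a mincut with trace $Z$ that contains $x$ but not $y$.

(3) By (1), neither $Z$ nor $\ov Z$ is in $\cC$, so $C$ does not separate $x$ from $y$. Complement $C$ if it contains both. Now $A\setminus C$ and $A\cup C$ are mincuts that contain $x$ but not $y$.

(4) By (3), a crossing member lies strictly between two other members.
\end{proof}

\section{A \texorpdfstring{$t$}{t}-cactus that stores all valid cuts of \texorpdfstring{$S$}{S}}\label{sec:skeleton}

\subsection{Circular partitions}

\begin{definition}
Let $S_1,\dots,S_k$, with $k\ge4$, be a partition of $S$ into nonempty parts in cyclic order. An \emph{arc} is a union of at least $1$ and at most $k-1$ consecutive parts. The partition is \emph{circular} if
\begin{enumerate}[label=(\alph*)]
\item every arc is valid, and
\item every valid set $Z$ is an arc, unless $Z$ or $\ov Z$ lies within one part.
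\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:circle}
Every crossing valid set $X$ is an arc of a circular partition.
\end{lemma}
\begin{proof}
Take an edge $xy$ leaving a mincut with trace $X$, so that $X\in\cC=\cC(x,y)$. Move down and up the chain from $X$ as far as the nearest laminar members, which exist by Lemma~\ref{lem:chain}(4). This gives consecutive members $X_1\subsetneq\dots\subsetneq X_{k-1}$, with $k\ge4$, of which exactly the first and the last are laminar. Put $X_0=\emptyset$, $X_k=S$ and $S_i=X_i\setminus X_{i-1}$. Then $X$ is an arc.

We first prove (b). Let $Z$ be valid, with neither $Z$ nor $\ov Z$ within a part. Since $S_1$ and $S_k$ are laminar, $Z$ divides neither of them. If $Z$ separates them, then $Z$ or $\ov Z$ lies between $X_1$ and $X_{k-1}$, so it is some $X_i$ by Lemma~\ref{lem:chain}(2). Otherwise we may assume that $Z$ avoids $S_1\cup S_k$. As $Z$ meets two parts, some $X_i$ divides it, and hence crosses it. By Lemma~\ref{lem:chain}(3), $Z$ or $\ov Z$ equals $Y'\setminus Y$ for members $Y\subsetneq X_i\subsetneq Y'$ of $\cC$. This difference crosses every member strictly between $Y$ and $Y'$. Since $X_1$ and $X_{k-1}$ are laminar, we get $X_1\subseteq Y$ and $Y'\subseteq X_{k-1}$. So $Z$ is an arc.

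We now prove (a). For $2\le i\le k-2$, choose a valid set $Z_i$ crossing $X_i$. By (b) it is an arc. The arcs that separate $S_1$ from $S_k$ are the $X_j$ and their complements, and these do not cross $X_i$. So we may take $Z_i$ to avoid $S_1\cup S_k$, and then $Z_i\supseteq S_i\cup S_{i+1}$. Consecutive sets $Z_i$ intersect, so by Lemma~\ref{lem:sub} their union $W=S_2\cup\dots\cup S_{k-1}$ is valid. Two more applications of Lemma~\ref{lem:sub} show that
\[X_b\setminus X_a=(W\cap X_b)\cap\ov{X_a}\]
is valid for $1\le a<b\le k-1$. Up to complementation, these sets and the $X_i$ are all the arcs.
\end{proof}

\subsection{The skeleton}

\begin{lemma}\label{lem:skeleton}
There is a skeleton $\cH$ of size $O(|S|)$. Its tree edges correspond to the laminar valid cuts, and its cycles correspond to the circular partitions.
\end{lemma}
\begin{proof}
Fix $r\in S$. The laminar valid sets that avoid $r$ are pairwise nested or disjoint. Together with the root $S$, they form a tree $T$ under inclusion, with at most $2|S|$ nodes. Let $\varphi(s)$ be the smallest node containing $s$. The edges of $T$ induce the laminar valid cuts, each exactly once. Call a node \emph{empty} if $\varphi$ maps nothing to it. The \emph{branches} of a node are the traces of the components left by deleting it.

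Consider a circular partition, numbered so that $r\in S_k$. By (b), every part is laminar. An arc of $2$ to $k-2$ parts is crossed by its shift by one part. So, again by (b), every laminar set properly contained in $\ov{S_k}$ lies within a part. Hence $\ov{S_k}$ is an empty node of $T$ whose branches are $S_1,\dots,S_k$. This node determines the cyclic order too, since two parts are consecutive exactly when their union is valid. Replace the node by a cycle in this order. Doing so for every circular partition gives $\cH$.

The canonical cuts of a cycle induce the cuts given by its arcs of $2$ to $k-2$ parts, each exactly once. These are crossing valid cuts, and by Lemma~\ref{lem:circle} every crossing valid cut arises in this way. None arises from two cycles, because a cut of one cycle has a side whose trace lies within a single part of any other cycle.
\end{proof}

\section{Projection of a unit to a proper path}\label{sec:projection}

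\subsection{From a chain to a path}

For a laminar valid set $X$, let $p(X)$ be the end of its tree edge that lies on the side with trace $X$.

\begin{lemma}\label{lem:node}
Let $\cA$ be a side of a canonical cut, with trace $Z$. Then $p(X)\in\cA$ if and only if $X\subseteq Z$ or $\ov Z\subsetneq X$.
\end{lemma}
\begin{proof}
Suppose $p(X)\in\cA$. If the cut is the tree edge of $X$, then $Z=X$. Otherwise $\cA$ contains both ends of that edge. The complement of $\cA$ is connected, so it lies on one side of the edge. Thus $\ov Z\subseteq\ov X$ or $\ov Z\subseteq X$. The latter inclusion is strict, since distinct canonical cuts induce distinct valid cuts.

If $p(X)\notin\cA$, the same argument for the other side gives $X\subseteq\ov Z$ or $Z\subsetneq X$. Each of these excludes both conditions of the lemma.
\end{proof}

\begin{lemma}\label{lem:path}
Let $X\subseteq Y$ be laminar valid sets, and suppose that the valid sets between them are pairwise nested. Then there is a proper path $P(X,Y)$ from $p(X)$ to $p(\ov Y)$ that begins and ends with a tree edge. A canonical cut shares an edge with it if and only if one of its sides has a trace $Z$ with $X\subseteq Z\subseteq Y$.
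\end{lemma}
\begin{proof}
Let $\cA$ be a side of a canonical cut, with trace $Z$. By Lemma~\ref{lem:node}, $\cA$ contains $p(X)$ but not $p(\ov Y)$ exactly when
\[(X\subseteq Z\ \text{ or }\ \ov Z\subsetneq X)\qquad\text{and}\qquad(Z\subseteq Y\ \text{ or }\ Z\subsetneq\ov Y).\]
As $X\subseteq Y$, the only possible combination is $X\subseteq Z\subseteq Y$. In particular, the tree edges of $X$ and $Y$ separate these two nodes. They are therefore the first and last edges of a shortest path between them.

It remains to see that this path is proper. If it used two edges of a cycle, it would enter and leave the cycle at non-adjacent nodes. Let $S_i$ be the part at the node of entry. The canonical sides with traces $S_{i-1}\cup S_i$ and $S_i\cup S_{i+1}$ would both contain $p(X)$ but not $p(\ov Y)$. These traces would lie between $X$ and $Y$, but they are not nested.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

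The skeleton is given by Lemma~\ref{lem:skeleton}. Let $\omega$ be a unit. Since $G$ is connected, there is an edge $xy$ with $x\in\omega$ and $y\notin\omega$. Some mincut separates $x$ from $y$, so $\cC=\cC(x,y)$ is nonempty. Let $X$ be its least member, which is laminar, and put
\[\cI(x,y)=\{Z\in\cC: x\notin N(Z)\}.\]
By \eqref{eq:mono}, this is an initial segment of $\cC$. By Lemma~\ref{lem:distinct}, every valid cut that distinguishes $\omega$ has a side in $\cC$. Also, $x\in F(Z)$ for every $Z\in\cC$. Therefore \emph{the valid cuts that distinguish $\omega$ are exactly those with a side in $\cI(x,y)$}.

\medskip\noindent\emph{The path.}
If $\cI(x,y)$ is empty, let $P(\omega)$ be the node $p(X)$. Otherwise let $Y$ be its greatest member. We claim that $Y$ is laminar. If it is not, Lemma~\ref{lem:chain}(3) gives a mincut $C$ missing $x$, whose trace $Z$ crosses $Y$ and satisfies $Y\cup Z\in\cC$. Then $N(Y)\cup C$ is a mincut with trace $Y\cup Z$ that misses $x$. So $Y\cup Z\in\cI(x,y)$, contrary to the choice of $Y$.

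By Lemma~\ref{lem:chain}(1,2), the valid sets between $X$ and $Y$ are the members of $\cI(x,y)$, and they are nested. Let $P(\omega)=P(X,Y)$. Lemma~\ref{lem:path} gives assertion (1) for canonical cuts, and assertion (3) for stretched units.

If $P(\omega)$ uses one of two adjacent cycle edges, then it also uses the tree edge at their common node, because it is proper and its end edges are tree edges. That tree edge induces the same valid cut as the pair. This completes assertion (1).

\medskip\noindent\emph{The sides.}
Let $\cA$ be a side of a canonical cut, with trace $Z$. We claim that
\begin{equation}\label{eq:side}
p(X)\in\cA\quad\Longrightarrow\quad x\in F(Z).
\end{equation}
Apply Lemma~\ref{lem:node}. If $X\subseteq Z$, then $x\in F(X)\subseteq F(Z)$. If $\ov Z\subsetneq X$, then $N(\ov Z)\subseteq N(X)$ misses $y$. It must miss $x$ as well, since $\ov Z\notin\cC$. So again $x\in F(Z)$.

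Now suppose that $P(\omega)$ lies within $\cA$. Then $\omega\subseteq F(Z)$ by \eqref{eq:side}, and $Z$ does not distinguish $\omega$ by (1). Hence $\omega\subseteq N(Z)$, which is assertion (2).

\medskip\noindent\emph{Terminal units.}
Suppose that $p(X)$ is a cycle node, with part $S_i$. The canonical sides with traces $S_{i-1}\cup S_i$, $S_i\cup S_{i+1}$ and $\ov{S_i}$ all contain it. By \eqref{eq:side}, $x$ lies in $F(S_{i-1}\cup S_i)\cap F(S_i\cup S_{i+1})$, which is a mincut with trace $S_i$. It also lies in $F(\ov{S_i})$. So $S_i$ distinguishes $\omega$. For a terminal unit, $p(X)$ is therefore a tree node, and assertion (3) is complete. \qed

\medskip
The path does not depend on the chosen edge. For a stretched unit, it is determined by its tree edges. For a terminal unit, it is determined by assertion (2), since any two tree nodes are separated by a tree edge. Assertion (2) also shows that distinct terminal units have distinct nodes, and that the unit of $s\in S$ has the node $\varphi(s)$.

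\section{Connectivity carcass as an efficient data structure}\label{sec:ds}

We now prove Theorem~\ref{thm:ds}. We store $\cH$, the unit of each vertex, and the two ends of each path $P(\omega)$. This takes $O(n)$ space.

To report a strip, it suffices to find its nodes, because the directions can be recovered in $O(m+n)$ time as in \cite{BP25}. Direct all edges at the source outwards. Whenever half of the edges at a node other than the sink have been directed into it, direct the other half outwards. Indegrees equal outdegrees, so by induction every direction is correct. The strip is acyclic, so every edge is eventually directed.

We also use one consequence of Fact~\ref{fact:strip}. In a topological order that starts at the source and ends at the sink, every nonempty proper prefix is a minimum cut.

\subsection{Reporting the strip of a minimal cut}

For a valid set $X$, the minimum $(X,\ov X)$-cuts are the mincuts with trace $X$. So the characterization in assertion (1) follows from Lemma~\ref{lem:skeleton}. To report the strip of a minimal cut, we may assume that the cut is canonical. Mark its two sides in $\cH$. If both ends of $P(\omega)$ lie on one side, Theorem~\ref{thm:main} places $\omega$ in the source or the sink accordingly. Otherwise $\omega$ is a node by itself, by Lemma~\ref{lem:distinct}.

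\subsection{Reporting a mincut that separates two vertices}

Such a mincut exists exactly when the two vertices lie in different units. If one of the units is stretched, build the strip of the first edge of its path. The two units lie in different nodes of this strip, so a prefix of a topological order separates them. If both units are terminal, take a tree edge separating their nodes, and report the source of its strip.

\subsection{Reporting the strip of two vertices of \texorpdfstring{$S$}{S}}

Let $u,v\in S$ lie in different units. The minimum $(u,v)$-cuts are the mincuts that contain $u$ but not $v$. Call a minimal cut of $\cH$ \emph{relevant} if it separates $\varphi(u)$ from $\varphi(v)$. The union $Q$ of the relevant cuts consists of the tree edges of a path from $\varphi(u)$ to $\varphi(v)$, together with all edges of the cycles that this path traverses. We find $Q$ and the components of $\cH-Q$ in $O(|S|)$ time. As $Q$ is a string of tree edges and cycles, any two of these components are separated by a relevant cut.

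If the ends of $P(\omega)$ lie in different components, then a relevant cut shares an edge with $P(\omega)$ and so distinguishes $\omega$. By Lemma~\ref{lem:distinct}, $\omega$ is a node of $\cD_{u,v}$ by itself.

For every other unit, $P(\omega)$ shares no edge with a relevant cut, so it lies within one component. We claim that two such units lie in the same node of $\cD_{u,v}$ exactly when their components coincide. By Theorem~\ref{thm:main}(2), it suffices to show that two components containing such paths are separated by a relevant \emph{canonical} cut. Take a relevant cut that separates them. If it consists of the two cycle edges at a node $\nu$, replace it by the tree edge at $\nu$. Only $\nu$ changes side. All three edges at $\nu$ lie in $Q$, so $\{\nu\}$ is a component, and it contains no path $P(\omega)$ by Theorem~\ref{thm:main}(3). This proves the claim, and gives the nodes of $\cD_{u,v}$ in $O(n)$ time.

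\subsection{Building the carcass}

Each of the following four steps uses $O(|S|)$ max-flow computations and $O(|S|(m+n))$ further time.

\medskip\noindent\emph{Units.}
Fix $r\in S$ and compute $\cD_{r,s}$ for every other $s\in S$. The least flow value is $\lambda$. Every mincut, or its complement, appears in one of the strips of value $\lambda$. So the units are the common refinement of the node partitions of these strips.

\medskip\noindent\emph{A maximal non-crossing family.}
We use a recursion in the style of Gomory and Hu \cite{GH61}, starting with $U=S\setminus\{r\}$. Given a nonempty $U$, pick $s\in U$ and compute a maximum flow from $s$ to $S\setminus U$. If its value exceeds $\lambda$, recurse on $U\setminus\{s\}$. Otherwise output the distinct traces $X_1\subsetneq\dots\subsetneq X_t$ of the nonempty proper prefixes of a topological order of the strip. Then recurse on
\[X_1\setminus\{s\},\quad X_2\setminus X_1,\quad\dots,\quad X_t\setminus X_{t-1},\quad U\setminus X_t.\]
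Each call discards one vertex of $S$, so there are $|S|-1$ calls on nonempty sets. The sets output are valid, and pairwise nested or disjoint.

We show by induction that a valid set $Z\subseteq U$ crossing no output set is itself output. Suppose first that $s\in Z$. Then $Z$ is the trace of a minimum cut of the strip, so $X_1\subseteq Z\subseteq X_t$, and $Z$ is nested with every $X_i$. Each $X_{i+1}\setminus X_i$ lies within one node of the strip, so $Z$ is one of the $X_i$. If $s\notin Z$, then $Z$ is contained in or disjoint from each $X_i$. It therefore lies within the set of one recursive call, and induction applies.

Thus we obtain a maximal family $\cL$ of pairwise non-crossing valid cuts. Let $T'$ be its tree, defined as in Lemma~\ref{lem:skeleton}.

\medskip\noindent\emph{Skeleton.}
By maximality, $\cL$ contains every laminar cut. View a circular partition as a convex polygon whose sides are the parts. Its crossing cuts are the diagonals, and two of them cross exactly when the diagonals do. By (b), they cross no other valid cuts. So $\cL$ contains a triangulation of each polygon, and $T'$ is obtained from $T$ by replacing the node of each polygon with the dual tree of its triangulation.

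Consider an edge of $T'$ whose ends are empty nodes of degree $3$. Let the other branches be $B_1,B_2$ at one end and $B_3,B_4$ at the other. Use two max-flow computations to test whether $B_1\cup B_3$ or $B_2\cup B_3$ is valid. If one of them is, it crosses $B_1\cup B_2$, so the edge is a diagonal. Conversely, every diagonal is an edge of this kind, and exactly one of its two tests succeeds, namely the test for the other diagonal of its quadrilateral. That test tells us which of $B_1,B_2$ is next to $B_3$, and hence how the two triangles are glued. Gluing along all diagonals recovers the polygons, and with them $\cH$.

\medskip\noindent\emph{Projection.}
Compute the strip of every tree edge. For a stretched unit, the tree edges that distinguish it form a path in $T$, and the outer ends of its two extreme edges in $\cH$ are the ends of $P(\omega)$. For a terminal unit, direct every edge of $T$ towards the side that holds $\omega$. By Theorem~\ref{thm:main}(2), $P(\omega)$ is the only node without an outgoing edge. This takes $O(|S|)$ time per unit, and completes the proof of Theorem~\ref{thm:ds}. \qed

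\section{Further relations between the flesh and the skeleton}\label{sec:more}

Two more known properties of the carcass follow directly from the chain lemma. Neither is needed above.

\begin{corollary}[Projection of an edge \cite{BP25}]
Let an edge $xy$ join distinct units $\omega\ni x$ and $\omega'\ni y$. There is a proper path in $\cH$ that shares an edge with exactly those canonical cuts whose strips contain $xy$. It begins with $P(\omega)$ and ends with $P(\omega')$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:path} to the least and greatest members of $\cC(x,y)$. The path $P(\omega)$ was defined from an initial segment of this chain, so it is an initial part of the resulting path. The same holds for $P(\omega')$ from the other end, because $\cC(y,x)$ consists of the complements of the members of $\cC(x,y)$.
\end{proof}

\begin{corollary}[Unique inherent partition \cite{DV00}]
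The partition of the edges at a stretched unit $\omega$ into entering and leaving edges is the same, up to reversal, in all strips $\cD_{X,\ov X}$ in which $\omega$ is distinguished.
\end{corollary}
\begin{proof}
An edge $xy$ with $x\in\omega$ and $y\notin\omega$ leaves $\omega$ in such a strip exactly when $X\in\cI(x,y)$. The chain $\cI(x,y)$ selects one side of each valid cut that distinguishes $\omega$. No valid set is nested with both sides of a valid cut. So the selections made by two edges at $\omega$ agree on all of these cuts or on none.
\end{proof}

\section{Conclusion}

The skeleton and the projection of the connectivity carcass both come from the chain of valid cuts through a single edge. The only property of the cut function that the structural proof uses is the identity in Lemma~\ref{lem:sub}, and the parity of $\lambda$ plays no role. The proof of Theorem~\ref{thm:main} therefore applies unchanged to graphs with positive real capacities.

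\end{document}
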